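\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[An uncountable genus of hereditarily just-infinite groups]{An uncountable family of 2-generated hereditarily just-infinite groups with one profinite completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we construct a family of 2-generated hereditarily just-infinite groups with property~(T) whose profinite completions are all isomorphic to one hereditarily just-infinite pro-$p$ group. The family contains continuum many pairwise non-commensurable torsion groups, and every countable residually-$p$ group embeds into one of its members. A second family, also with one completion, contains copies of all countable residually finite groups.
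\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a finitely generated residually finite group $G$ are recorded by its profinite completion $\wh G$. The isomorphism classes of finitely generated residually finite groups that share this completion form the \emph{genus} of $G$. How many groups with very few normal subgroups can lie in one genus?

The first uncountable genera were found by L.~Pyber~\cite{pyber}. V.~Nekrashevych~\cite{nek} then constructed uncountably many 3-generated groups with a common pro-2 completion that are \emph{just-infinite}: they are infinite, and all their proper quotients are finite. Later uncountable families with a common completion include the 4-generated soluble groups and branch groups of N.~Nikolov and D.~Segal~\cite{ns}, the non-amenable branch groups of S.~Kionke and E.~Schesler~\cite{ks:amen}, and the duality groups of V.~Vankov~\cite{vankov}.

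The just-infinite groups in these families are branch groups, so they have finite index subgroups that split into direct products. The other basic class in the structure theory of residually finite just-infinite groups~\cite{wilson:ji,gri} consists of the \emph{hereditarily just-infinite} groups, in which every subgroup of finite index is just-infinite. (For profinite groups one considers open subgroups and continuous quotients.) Examples are the centreless irreducible lattices of higher rank, and the torsion groups of M.~Ershov and A.~Jaikin-Zapirain~\cite{ej:pwd} and of Kionke and Schesler~\cite{ks:hji}. For arithmetic groups of higher rank with a given completion there is a finiteness theorem of M.~Aka~\cite{aka}.

We show that the theorem of~\cite{nek} on uncountable genus holds for hereditarily just-infinite groups, with two generators and for every prime.

\begin{theorem}
\label{th:main}
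Let $p$ be a prime. There exist a hereditarily just-infinite pro-$p$ group $P$ and a family of 2-generated residually finite groups with the following properties.
\begin{enumerate}
\item The profinite completion of every group in the family is isomorphic to $P$.
\item Every group in the family is hereditarily just-infinite and has Kazhdan's property~(T).
\item The family contains continuum many pairwise non-commensurable torsion groups.
\item Every countable residually-$p$ group embeds into a group of the family.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:all}
There exists a Cartesian product $Q$ of finite simple groups such that every countable residually finite group embeds into a 2-generated residually finite hereditarily just-infinite group $\Gamma$ with property~(T) and $\wh\Gamma\cong Q$.
\end{theorem}

In both theorems the number of generators cannot be lowered, and the class of embedded groups cannot be enlarged. Unlike the groups of~\cite{nek}, ours all have exponential growth, by property~(T). We do not know how many quasi-isometry classes they form.

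Our groups have finite index in groups generated by elementary matrices over recursively defined algebras. The algebras are modelled on the branch algebras of S.~Sidki~\cite{sidki} and L.~Bartholdi~\cite{bartholdi}. They depend on a sequence of parameters, and, as in~\cite{nek}, changing finitely many terms of the sequence does not change the group. Prescribed subgroups are inserted along a ray, as in~\cite{segal,ks:amen}. The use of $K_2$ to find profinite completions of elementary groups follows M.~Kassabov and N.~Nikolov~\cite{kn:tau}; see~\cite{kn:cart} for products of simple groups as completions. The reduction to two generators adapts the spacing trick of B.~H.~Neumann and H.~Neumann~\cite{nn}; see~\cite{wilson:emb} for embeddings into 2-generated residually finite groups. Torsion comes from nil algebras built level by level, in the spirit of~\cite{ls}. For torsion Steinberg groups over graded algebras see~\cite{openai}.

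\section{The groups and their normal subgroups}

Throughout, $k=\F_p$, subalgebras need not contain $1$, and rows and columns are numbered from $0$. Matrix units are denoted by $\eps_{ij}$, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Matrix recursions}

Let $V$ be the vector space over $k$ with basis $v_0,v_1,\ldots$, and let $\E=\mathrm{End}(V)$. We view the elements of $\E$ as infinite matrices. For $d\ge1$ let $k^d$ be the span of $v_0,\ldots,v_{d-1}$, and identify $V$ with $k^d\otimes V$ by
\[v_{i+dj}=v_i\otimes v_j,\qquad 0\le i<d.\]
Then $\E=M_d(k)\otimes\E=M_d(\E)$. The identification for $d$ followed by the one for $d'$ is the identification for $dd'$.

Let $T$ be the shift $v_i\mapsto v_{i+1}$. Call $u\in\E$ \emph{locally periodic} if for every $\xi\in V$ there is a power $D$ of $p$ such that $uT^l\xi=T^lu\xi$ for all $l\ge0$ divisible by $D$. Such operators form a unital subalgebra $\T$. If $d$ is a power of $p$, then $M_d(\T)\subseteq\T$, because $T^d=1\otimes T$. For $\xi\in k^D$ we have $\xi\otimes v_j=T^{Dj}\xi$, which gives the following.
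\begin{itemize}
\item[$(*)$] Let $u\in\T$ and $\xi\in V$. For all large powers $D$ of $p$ the vectors $\xi$ and $u\xi$ lie in $k^D$, and the matrix $u\in M_D(\E)$ maps the scalar column $\xi$ to the scalar column $u\xi$.
\end{itemize}

Let $d_0,d_1,\ldots$ be powers of $p$ greater than $1$, and put $D_n=d_0\cdots d_{n-1}$.

\begin{lemma}
\label{lem:rec}
For $n\ge0$ and $1\le s,r\le7$, let $c_{n,s}\in\T$, and let $A_{n,s,r}\in M_{d_n}(k)$ satisfy $A_{n,s,r}v_0=0$. Then the equations
\[x_{n,s}=c_{n,s}+\sum_rA_{n,s,r}\otimes x_{n+1,r}\]
have a unique solution in $\E$, and it lies in $\T$. If row $0$ of every $c_{n,s}$ is zero, or if every $c_{n,s}$ is strictly lower triangular, then the same holds for every $x_{n,s}$.
\end{lemma}

\begin{proof}
We have $x_{n,s}v_j=c_{n,s}v_j$ whenever $d_n$ divides $j$. This determines $x_{n,s}v_0$ and gives the periodicity condition for $v_0$. If $j=i+d_nj'>0$ with $0\le i<d_n$, then $j'<j$ and
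\[x_{n,s}v_j=c_{n,s}v_j+\sum_rA_{n,s,r}v_i\otimes x_{n+1,r}v_{j'}.\]
All the statements follow by induction on $j$, simultaneously for all $n$ and $s$.
\end{proof}

\begin{defi}
Subalgebras $J_0,J_1,\ldots$ of $\T$ form a \emph{branch sequence} if the following conditions hold for all $n$, where $R_n=k+J_n$.
\begin{itemize}
\item[(B1)] $J_n$ is generated by seven elements, $J_n^2\ne0$, and row $0$ of every infinite matrix in $J_n$ is zero.
\item[(B2)] $J_n\subseteq M_{d_n}(R_{n+1})$ and $M_{d_n}(J_{n+1}^2)\subseteq J_n^4$.
\item[(B3)] If the upper left corner of size $D_{n+4}/D_n$ of $u\in R_n$ is zero, then $u\in J_n^2$.
\end{itemize}
\end{defi}

For a branch sequence we have $R_n/J_n=k$ and $R_0\subseteq M_{D_n}(R_n)$. Reduction modulo $J_n$ gives a homomorphism $\pi_n:R_0\to M_{D_n}(k)$, which takes an infinite matrix to its upper left corner. Induction using (B2) shows that
\begin{equation}
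\label{eq:deep}
M_{D_{n+j}/D_n}(J_{n+j}^2)\subseteq J_n^{2^{j+1}}.
\end{equation}
In particular, $R_0$ contains $M_{D_n}(J_n^2)$ for all $n$, so it is infinite. Together with (B3), this gives
\begin{equation}
\label{eq:ker}
\ker\pi_{n+j+4}\subseteq M_{D_n}\bigl(J_n^{2^{j+1}}\bigr).
\end{equation}

\subsection{Elementary groups}

Let $A$ be a unital ring. For $i\ne j$ put $e_{ij}(x)=1+x\eps_{ij}$. Then $[e_{ij}(x),e_{jl}(y)]=e_{il}(xy)$ for distinct $i,j,l$. For a subring $I$, let $E_m(I)\le\GL_m(A)$ be generated by the $e_{ij}(x)$ with $x\in I$. If $I$ is an ideal, then $E_m(A,I)$ denotes the normal closure of $E_m(I)$ in $E_m(A)$. The next proposition collects the known facts that we need.

\begin{proposition}
\label{pr:known}
Let $I$ be an ideal of $A$, and let $m\ge5$.
\begin{enumerate}
\item $E_m(A,I^2)\le E_m(I)$.
\item If $A/I$ is finite, then $E_m(A)/E_m(A,I)$ is finite, and the kernel of its map to $E_m(A/I)$ is a quotient of the finite group $K_2(A/I)$.
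\item If $L\subseteq1+I$ is a group of units, then $\diag(h,1,\ldots,1)\in E_m(A,I)$ for all $h\in[L,L]$.
\item If $A$ is finitely generated, then $E_m(A)$ has property~(T).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For every ideal $I$, the group $E_m(A,I)$ is generated by the elements $e_{ji}(a)e_{ij}(x)e_{ji}(-a)$ with $a\in A$ and $x\in I$, see~\cite{vas,hvz}. For $I^2$ it suffices to take $x=yz$ with $y,z\in I$. Then $e_{ij}(x)=[e_{il}(y),e_{lj}(z)]$, and conjugation by $e_{ji}(a)$ keeps both $e_{il}(y)$ and $e_{lj}(z)$ in $E_m(I)$.

(2) The group $E_m(A)/E_m(A,I)$ is a quotient of the Steinberg group $\St_m(A/I)$. Finite rings have stable rank one. By the stability theorem~\cite{vdk,st}, the kernel of $\St_m(A/I)\to E_m(A/I)$ therefore maps isomorphically onto $K_2(A/I)$, which is the centre of the stable Steinberg group~\cite{milnor}. Thus the perfect group $\St_m(A/I)$ has a centre of finite index, and it is finite by Schur's theorem.

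(3) For $u\in L$ put $w(u)=e_{01}(u)e_{10}(-u^{-1})e_{01}(u)$. It equals $w(1)$ modulo $E_m(A,I)$, so $w(u)w(1)^{-1}=\diag(u,u^{-1},1,\ldots)$ lies in $E_m(A,I)$. The same holds for $\diag(u',1,u'^{-1},1,\ldots)$ with $u'\in L$. Their commutator is $\diag([u,u'],1,\ldots,1)$.

(4) This is the main theorem of~\cite{ej:T}.
\end{proof}

The following lemma is a version of the usual extraction of transvections.

\begin{lemma}
\label{lem:extract}
Let $m\ge5$, and let $G\le\GL_m(A)$ be normalized by $E_m(A,I)$. Suppose that some $g\in G$ maps column $0$ of a matrix $h\in E_m(A)$ to column $1$ of $h$. Then $E_m(A,I^{10})\le G$.
\end{lemma}

\begin{proof}
After conjugation by $h$ we may assume that $gv_0=v_1$. Let $x,y\in I$, and put $t=e_{02}(x)$ and $s=e_{10}(y)$. Then $t'=gtg^{-1}=1+v_1x\beta$, where $\beta$ is row $2$ of $g^{-1}$. Since $g^{-1}v_1=v_0$, we have $\beta v_1=0$, so $t'$ commutes with $s$. The group $G$ contains $[t,g]=tt'^{-1}$, and hence it contains
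\[[s,tt'^{-1}]=[s,t]=e_{12}(yx).\]
A commutator with an elementary matrix over $I$ changes one of the two indices, and every off-diagonal position is reached from $(1,2)$ by at most three such changes. So $E_m(I^5)\le G$, and Proposition~\ref{pr:known}(1) applies.
\end{proof}

\subsection{The group of a branch sequence}

Fix a branch sequence and a power $N\ge5$ of $p$. Put
\[\Lambda=E_N(R_0),\qquad m_n=ND_n,\qquad\Delta_n(c)=E_{m_n}(R_n,J_n^c).\]
Then $\Lambda\subseteq\T$. A block elementary matrix is a product of elementary matrices, so $\Lambda\le E_{m_n}(R_n)$. We also write $\pi_n$ for the induced map $\Lambda\to\SL_{m_n}(k)$, and we put $\ol\Lambda=\varprojlim\pi_n(\Lambda)$.

\begin{theorem}
\label{th:branch}
The group $\Lambda$ is residually finite, is hereditarily just-infinite, and has property~(T). Every subgroup of finite index contains $\Delta_n(80)$ for all large $n$. The kernel of $\wh\Lambda\to\ol\Lambda$ is finite, and it is trivial if $J_n^2=J_n$ for all $n$.
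\end{theorem}

\begin{proof}
The group is infinite, the maps $\pi_n$ separate its elements, and Proposition~\ref{pr:known}(4) gives property~(T).

Consider elementary matrices of size $m_n$. As $M_{D_n}(J_n^2)\subseteq R_0$, the group $\Lambda$ contains $e_{ij}(x)$ whenever $x\in J_n^2$ and $i\not\equiv j\pmod N$. Taking commutators, we get $E_{m_n}(J_n^4)\le\Lambda$. By Proposition~\ref{pr:known}, for every $c\ge8$ the group $\Delta_n(c)$ is a normal subgroup of finite index in $\Lambda$.

Let $1\ne g\in\Lambda$. Since $N$ is a power of $p$, the only scalar matrix in $\SL_N(k)$ is $1$. So $g$ is not a scalar operator, and there is $\xi\in V$ such that $\xi$ and $g\xi$ are linearly independent. For large $n$ they are the first two columns of a matrix in $\SL_{m_n}(k)=E_{m_n}(k)$. By $(*)$ and Lemma~\ref{lem:extract}, a subgroup that contains $g$ and is normalized by $\Delta_n(c)$ for all large $n$ contains $\Delta_n(10c)$ for all large $n$.

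Taking $c=8$, we see that every non-trivial normal subgroup contains $\Delta_n(80)$ for all large $n$. Hence so does every subgroup of finite index. Taking $c=80$, we see that a non-trivial normal subgroup of a subgroup of finite index contains some $\Delta_n(800)$. So $\Lambda$ is hereditarily just-infinite.

Let $C$ be the kernel of $\wh\Lambda\to\ol\Lambda$. Its image in $\Lambda/\Delta_n(80)$ is contained in the image of $\ker\pi_{n+10}$. By~\eqref{eq:ker}, the elements of $\ker\pi_{n+10}$ are trivial modulo $J_n^{80}$. So the image of $C$ has order at most $|K_2(R_n/J_n^{80})|$, by Proposition~\ref{pr:known}(2). By (B1), the rings $R_n/J_n^{80}$ have bounded order, so these numbers are bounded. Every finite subset of $\wh\Lambda$ maps injectively to some $\Lambda/\Delta_n(80)$, hence $C$ is finite. If $J_n^2=J_n$, then $R_n/J_n^{80}=k$, and $K_2(k)=0$ by~\cite{milnor}.
\end{proof}

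\subsection{Two generators}

Let $\sigma$ be the permutation matrix of the cycle $i\mapsto i+1$ on $\mathbb Z/N\mathbb Z$. If $N$ is a power of $p$, then $\sigma\in\SL_N(k)=E_N(k)$.

\begin{lemma}
\label{lem:two}
For every $c$ and every sufficiently large $N$ there exist a number $q$ and a product $\tau$ of elementary $N\times N$ matrices, whose entries are non-empty monomials in $c$ variables, with the following property. Substitute for the variables any elements of a unital ring, and let $B$ be the subring that they generate. Then $E_N(B^q)\le\langle\sigma,\tau\rangle$.
\end{lemma}

\begin{proof}
Let $(z_s,\delta_s)$, $1\le s\le S$, be a list containing twice every pair made of a monomial of length $1$ or $2$ and a number $\delta\in\{1,2\}$. Put $i_s=10\cdot2^s$, let $N\ge40\cdot2^S$, and define
\[\tau=\prod_se_{i_s,\,i_s+\delta_s}(z_s).\]
The factors commute. Let $s\ne r$ and $l=i_s-i_r+\delta_s$. Factor number $s'$ of $\tau$ commutes with factor number $r'$ of $\sigma^l\tau\sigma^{-l}$ unless $l$ is congruent modulo $N$ to
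\[i_{s'}-i_{r'}+\delta_{s'}\quad\text{or}\quad i_{s'}-i_{r'}-\delta_{r'}.\]
By the size of $N$, such a congruence is an equality. Reduction modulo $10$ excludes the second case. In the first case we get $2^{s'}-2^{r'}=2^s-2^r$, so $(s',r')=(s,r)$. Consequently,
\[[\tau,\sigma^l\tau\sigma^{-l}]=e_{i_s,\,i_s+\delta_s+\delta_r}(z_sz_r).\]
Thus $\langle\sigma,\tau\rangle$ contains $e_{i,i+2}(w)$ and $e_{i,i+3}(w)$ for all $i$ and all monomials $w$ of length $2$ or $3$.

Consider the directed graph on the non-zero residues modulo $N$ with edges $j\to j+2$ and $j\to j+3$. It is strongly connected, and it has paths of lengths $2$ and $3$ from $1$ to $7$. Hence there is $L_0$ such that for all $L\ge L_0$ and $j\ne0$ there is a path of length $L-1$ from $2$ to $j$. Taking commutators along it, we obtain $e_{0j}(w_1\cdots w_L)$ for arbitrary monomials $w_i$ of length $2$ or $3$. Every monomial of length at least $q=2L_0$ is such a product. It remains to conjugate by powers of $\sigma$.
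\end{proof}

\subsection{Definition of the groups $\Lambda_Y$}
\label{ss:family}

We first choose the numbers $d_n$ and matrices $a_n,b_n\in M_{d_n}(k)$, by induction on $n$. Put
\[\kappa_n=(n+1)2^nD_n,\qquad l_n=\kappa_n^3\,7^{\kappa_n+1}.\]
Let $\varphi_n\in F=k\langle X_1,X_2\rangle$ be the standard alternating polynomial in $l_n^2+1$ variables, evaluated at $X_1^iX_2$, $1\le i\le l_n^2+1$. It is non-zero and homogeneous, say of degree $\rho$. It vanishes on matrices of size at most $l_n$ over any commutative $k$-algebra. This property will be used only to obtain torsion groups.

Let $\lambda:F\to k$ be the linear form that takes a word to its coefficient in $\varphi_n$. The left module $W=F/\{u:\lambda(Fu)=0\}$ is graded, $W=W_0\oplus\cdots\oplus W_\rho$, and $W_0$ and $W_\rho$ are one-dimensional. It is generated by $1$, and its dual is generated by $\lambda$. Choose a homogeneous basis $v_\mu,\ldots,v_\nu$ of $W$, ordered by degree, with $v_\mu=1$ and $\lambda(v_\nu)=1$. Here the first index $\mu=\mu_n\ge7$ is chosen so that $d=d_n=\nu+50$ is a power of $p$, and so that $\mu_n\ge2\mu_{n-1}$ if $n>0$.

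Let $a=a_n$ and $b=b_n$ act on $v_\mu,\ldots,v_{\nu-1}$ as $X_1$ and $X_2$. On the other basis vectors of $k^d$ put $av_i=v_{i+1}$ and $bv_i=0$, except that $av_{d-1}=0$. The construction has the following consequences.
\begin{itemize}
\item[(a)] The matrices $a,b$ are strictly lower triangular and linearly independent. They raise degree by one for a grading of $k^d$ in which each $v_i$ with $i\le\mu$ or $i\ge\nu$ spans a homogeneous component.
\item[(b)] The products $w\eps_{0,d-1}w'$, where $w,w'$ are possibly empty words in $a,b$, span $M_d(k)$. Indeed, $v_0$ generates $k^d$, and the last coordinate generates its dual.
\end{itemize}

Let $\mathcal N_n$ be the algebra spanned by the $\eps_{ij}$ with $3\le j<i<\mu_n$. The formula
\[\theta_n(\eps_{ij})=\eps_{ij}\otimes(a_{n+1}\otimes1)^{2(i-j)}\]
defines a homomorphism $\mathcal N_n\to M_{d_n}(\T)$. It is injective, since $a_{n+1}^{\mu_{n+1}}\ne0$.

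A \emph{parameter} is a sequence $Y=(Y_n)$ of triples $Y_n=(Y_{n,5},Y_{n,6},Y_{n,7})$ of elements of $\mathcal N_n$. Write $x_s$ for $x_{n,s}$ and $x'_s$ for $x_{n+1,s}$. Put $\alpha_s=d+6-7s$ and $(\beta_1,\ldots,\beta_7)=(1,0,2,3,4,5,6)$. By Lemma~\ref{lem:rec}, the equations
\begin{equation}
\label{eq:gens}
\begin{aligned}
x_1&=a\otimes1,\qquad x_2=b\otimes1,\\
x_3&=\sum_{s=1}^7\eps_{0,\alpha_s}\otimes x'_s,\qquad
x_4=\sum_{s=1}^7\eps_{\beta_s,d-1}\otimes x'_s,\\
x_s&=\eps_{0,d-1}\otimes x'_{s-2}+\eps_{22}\otimes x'_s+\theta_n(Y_{n,s})\qquad(s=5,6,7)
\end{aligned}
\end{equation}
define strictly lower triangular locally periodic operators. Let $J_n$ be the algebra generated by $x_{n,1},\ldots,x_{n,7}$.

\begin{proposition}
\label{pr:isbranch}
For every parameter the algebras $J_n$ form a branch sequence.
\end{proposition}

\begin{proof}
Condition (B1) and the first inclusion of (B2) are clear.

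Let $1\le s,r\le7$. As $\beta_r<\mu$ and $\alpha_s>\nu$, there is a word $w$ in $a,b$, of length at least two, such that $wv_{\beta_r}=cv_{\alpha_s}$ with $c\ne0$. The 49 differences $\alpha_s-\beta_r$ are distinct. So by (a) all other entries of $w$ in positions $(\alpha_{s'},\beta_{r'})$ vanish, and
\[x_3(w\otimes1)x_4=c\,\eps_{0,d-1}\otimes x'_sx'_r.\]
By (b), $M_d(k)\otimes x'_sx'_r\subseteq J_n^4$. If $M_d(k)\otimes z\subseteq J_n^4$, then $J_n^4$ contains
\[x_3(\eps_{\alpha_s,d-1}\otimes z)=\eps_{0,d-1}\otimes x'_sz,\]
and hence all of $M_d(k)\otimes x'_sz$. Induction on the length of a monomial proves (B2).

For (B3), note first that an element of $R_n$ with a zero corner lies in $J_n$. We prove the following by induction on $j$, for all $n$. If $u=\sum c_sx_s+z$, where $c_s\in k$ and $z\in J_n^2$, has a zero corner of size $D_{n+j}/D_n$, then $c_s=0$ for $s\le2j$. The case $j=4$ is (B3).

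Let $j\ge1$. Reduction modulo $J_{n+1}$ and (a) give $c_1=c_2=0$. View the elements of $J_n$ as $d\times d$ matrices. Their entries in row $0$ and in column $d-1$ lie in $J_{n+1}$, so the $(0,d-1)$ entry of $z$ lies in $J_{n+1}^2$. Therefore the $(0,d-1)$ entry of $u$ equals $\sum_{s\ge3}c_sx'_{s-2}$ modulo $J_{n+1}^2$. This entry has a zero corner of size $D_{n+j}/D_{n+1}$, and the inductive hypothesis applies to it.
\end{proof}

Fix a power $N\ge5$ of $p$ for which Lemma~\ref{lem:two} holds with $c=3(7^2+7^3)$. We denote the group $E_N(R_0)$ given by the parameter $Y$ by $\Lambda_Y$.

\section{Profinite completion of $\Lambda_Y$ and of its subgroups}

\begin{lemma}
\label{lem:cofinal}
Parameters that differ in finitely many terms define the same algebras $J_n$. The algebras $\pi_n(J_0)$ do not depend on the parameter.
\end{lemma}

\begin{proof}
For large $n$ the two parameters give the same operators $x_{n,s}$. Suppose that they give the same algebra $J_{n+1}$, with the same generators modulo $J_{n+1}^2$. By~\eqref{eq:gens}, the two versions of $x_{n,s}$ agree modulo $M_{d_n}(J_{n+1}^2)$, which is contained in both versions of $J_n^2$. So the two algebras $J_n$ coincide, and their generators agree modulo $J_n^2$. Descending induction proves the first statement.

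The matrices $\pi_n(x_{0,s})$ depend only on $Y_0,\ldots,Y_{n-1}$. We may replace these terms by zero without changing $J_0$, which proves the second statement.
\end{proof}

Thus $\ol\Lambda=\varprojlim\pi_n(\Lambda_Y)$ does not depend on $Y$. It is the closure of $\Lambda_Y$ for entrywise convergence of infinite block lower triangular matrices. The kernel of $\pi_0$ on $\ol\Lambda$ consists of unitriangular matrices, so it is a pro-$p$ group.

\begin{proposition}
\label{pr:closure}
The profinite group $\ol\Lambda$ is hereditarily just-infinite.
\end{proposition}

\begin{proof}
Fix a parameter. Let $\ol R_n$ be the closure of $R_n$ in the compact ring of all lower triangular matrices. It is a local ring with residue field $k$, and $\ol\Lambda\le\GL_{m_n}(\ol R_n)$.

Let $G$ be a closed normal subgroup of an open subgroup $U$, and let $1\ne g\in G$. Choose $n$ such that $\Delta_n(80)\le U$ and $\pi_n(g)\ne1$. Then $U$ contains $E_{m_n}(\ol R_n,I)$, where $I$ is the closure of $J_n^{80}$. The matrix $\pi_n(g)\in\SL_{m_n}(k)$ is not scalar. So there is $\xi\in k^{m_n}$ such that the columns $\xi$ and $g\xi$ over $\ol R_n$ are independent modulo the maximal ideal. By Gaussian elimination they are the first two columns of a matrix in $E_{m_n}(\ol R_n)$. Lemma~\ref{lem:extract} gives $\Delta_n(800)\le G$, so $G$ is open.
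\end{proof}

Put $\Lambda_Y(q)=E_N(R_0,J_0^q)$. This is a normal subgroup of finite index in $\Lambda_Y$. By Lemma~\ref{lem:cofinal}, its closure in $\ol\Lambda$ does not depend on $Y$. Since $J_0$ is strictly triangular, $J_0^{D_n}\subseteq\ker\pi_n$. Hence~\eqref{eq:ker} gives the following.
\begin{itemize}
\item[$(**)$] For all $n$ and $c$ there is $q$, independent of $Y$, with $J_0^q\subseteq M_{D_n}(J_n^c)$.
\end{itemize}
In particular, $\Delta_n(80)$ contains some $\Lambda_Y(q)$. By Theorem~\ref{th:branch}, so does every subgroup of finite index in $\Lambda_Y$.

The finite kernel of $\wh{\Lambda_Y}\to\ol\Lambda$ may depend on $Y$. We remove it by passing to a subgroup.

\begin{theorem}
\label{th:completion}
There are open pro-$p$ subgroups $U_1,U_2,\ldots$ of $\ol\Lambda$ with the following property. For every parameter $Y$ there is $n(Y)$ such that, for all $n\ge n(Y)$, the group $\Lambda_Y$ has a 2-generated subgroup of finite index with profinite completion $U_n$.
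\end{theorem}

\begin{proof}
Fix $n\ge1$, put $D=D_n$, and let $S=\sum_i\eps_{i+1,i}\in M_D(k)$. Apply Lemma~\ref{lem:two} to the elements
\[1\otimes w,\qquad S\otimes w,\qquad\eps_{0,D-1}\otimes w\]
of $M_D(J_n^2)\subseteq R_0$, where $w$ runs through the monomials of length $2$ or $3$ in the $x_{n,s}$. Let $B$ be the ring that they generate, let $\tau_{Y,n}$ be the resulting matrix, and put $\Gamma_{Y,n}=\langle\sigma,\tau_{Y,n}\rangle$.

We have $\eps_{ij}=S^i\eps_{0,D-1}S^{D-1-j}$, and this product can be padded with identity matrices. It follows that $B^q\supseteq M_D(J_n^c)$ for $c=2\max(q,2D)$. By $(**)$, Proposition~\ref{pr:known}(1) and~\eqref{eq:deep}, there is $q'$ independent of $Y$ such that
\begin{equation}
\label{eq:sandwich}
\Lambda_Y(q')\le\Gamma_{Y,n}\le\langle\sigma\rangle\,\Lambda_Y(2^{n+1}).
\end{equation}
Let $U_n$ be the closure in $\ol\Lambda$ of $\Gamma_{0,n}$, the group given by the zero parameter. By~\eqref{eq:sandwich}, it is an open pro-$p$ subgroup.

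Choose $n'\ge n$ such that the closure of $\Lambda_Y(q')$ contains the kernel of $\pi_{n'}$ on $\ol\Lambda$. This choice does not depend on $Y$. Given $Y$, we may assume that $Y_i=0$ for $i<n'$, since this changes neither $J_0$ nor $\Lambda_Y$. Then $\pi_{n'}(\tau_{Y,n})=\pi_{n'}(\tau_{0,n})$, so the closure of $\Gamma_{Y,n}$ in $\ol\Lambda$ is $U_n$.

Since $\Gamma_{Y,n}$ has finite index, its profinite completion is its closure in $\wh{\Lambda_Y}$. It remains to show that this closure meets the kernel $C$ of $\wh{\Lambda_Y}\to\ol\Lambda$ trivially when $n$ is large. The map $\pi_0$ is injective on $\langle\sigma\rangle$. So by~\eqref{eq:sandwich} the intersection lies in the closure of $\Lambda_Y(2^{n+1})$ in $\wh{\Lambda_Y}$. These closures depend only on $J_0$, they decrease with $n$, and their intersection is trivial. As $C$ is finite, they meet it trivially for all large $n$.
\end{proof}

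\section{Subgroups and torsion}

\subsection{Prescribed subgroups}

For a parameter $Y$, let $B_Y$ be the subalgebra of $\prod_n\mathcal N_n$ generated by the three sequences $(Y_{n,s})_{n\ge0}$, $s=5,6,7$.

\begin{lemma}
\label{lem:directed}
Let $f$ be a non-commutative polynomial in three variables with no terms of degree less than two. Then $f(x_{n,5},x_{n,6},x_{n,7})=0$ if and only if $f(Y_i)=0$ for all $i\ge n$. In particular, $B_Y^q$ embeds into $J_0^q$ for every $q\ge2$.
\end{lemma}

\begin{proof}
Put $u_n=f(x_{n,5},x_{n,6},x_{n,7})$. The summands $\eps_{0,d-1}\otimes x'_{s-2}$ in~\eqref{eq:gens} contribute nothing to products of two or more factors, so
\[u_n=\eps_{22}\otimes u_{n+1}+\theta_n(f(Y_n)).\]
The two terms occupy different positions, and $\theta_n$ is injective. So $u_n=0$ implies that $f(Y_i)=0$ for all $i\ge n$. Conversely, if all these $f(Y_i)$ vanish, then $u_n=\eps_{22}\otimes\cdots\otimes\eps_{22}\otimes u_{n+j}$ for every $j$. This operator annihilates any given basis vector once $j$ is large, so $u_n=0$.
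\end{proof}

The next lemma uses a variant of Malcev's trick for embedding countably generated algebras into finitely generated ones.

\begin{lemma}
\label{lem:embed}
Let $H$ be a countable residually finite group, and let $\ell_n\to\infty$. There is a subalgebra $B\subseteq\prod_nM_{\ell_n}(k)$ generated by three elements such that, for every $q$, the group $H$ embeds into the commutator subgroup of a group of units contained in $1+B^q$. If $H$ is residually-$p$, then the generators can be chosen strictly lower triangular.
\end{lemma}

\begin{proof}
Let $G$ be a finite group of order $e$. In $G\wr C_e$ the element $(g,\ldots,g)$ is the commutator of $(1,g,\ldots,g^{e-1})$ with a generator of $C_e$. Applying this to the finite quotients of $H$, we find a countable residually finite group $L$ with $H\le[L,L]$. Choose a chain $L=L_0\ge L_1\ge\cdots$ of normal subgroups of finite index with trivial intersection. If $H$ is residually-$p$, we use only finite $p$-groups in both steps.

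There is a generating sequence $h_1,h_2,\ldots$ of $L$, closed under inversion, such that every $L_n$ contains all but finitely many of its terms. To get one, take coset representatives of $L_{n+1}$ in $L_n$ for all $n$. Add the $n$th element of an enumeration of $L$, multiplied by inverses of representatives so that it lies in $L_n$. Then add all inverses.

Let $Z_n$ be the direct sum of $n$ copies of $k[L/L_n]$. For $j=2^q3^i$ with $1\le q\le n$ and $i\ge1$, let $u_{n,j}$ act as $h_i-1$ on the $q$th copy and as zero on the others. For all other $j$ put $u_{n,j}=0$. Choose $l=l(n)\ge1$ such that $u_{n,j}=0$ for $j>l$. On $Z_n^{l+1}$ consider the block matrices
\[A_n=\eps_{10},\qquad S_n=\sum_{j=1}^{l-1}\eps_{j+1,j},\qquad C_n=\sum_{j=1}^lu_{n,j}\eps_{0j}.\]
Then $C_nS_n^{j-1}A_n=u_{n,j}\eps_{00}$ for all $j\ge1$. Let $B$ be generated by the sequences $A=(A_n)$, $S=(S_n)$ and $C=(C_n)$. For fixed $q$, the map
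\[h_i\mapsto1+CS^{2^q3^i-1}A\]
extends to an embedding of $L$ into $1+B^q$.

A non-zero monomial in $A_n,S_n,C_n$ has a letter $C_n$ among any $l+1$ consecutive letters. If $L/L_n$ is a $p$-group, then the augmentation ideal of $k[L/L_n]$ is nilpotent, so all long monomials vanish. The three matrices are then strictly lower triangular in a suitable basis. Finally, we obtain the prescribed sizes $\ell_n$ by placing the triples at sufficiently late positions and padding with zeros.
\end{proof}

\begin{proposition}
\label{pr:embed}
For every countable residually-$p$ group $H$ there is a parameter $Y$ such that $H$ embeds into every subgroup of finite index of $\Lambda_Y$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:embed} with $\ell_n=\mu_n-3$, and use the three generators as $Y$. By Lemma~\ref{lem:directed} and Proposition~\ref{pr:known}(3), the group $H$ embeds into $\Lambda_Y(q)$ for every $q$.
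\end{proof}

\subsection{Torsion groups}

For a sequence $\omega=(\omega_n)$ of zeros and ones, consider the parameter $Y_n=(\omega_n\eps_{43},0,0)$. We denote it also by $\omega$.

\begin{proposition}
\label{pr:torsion}
The groups $\Lambda_\omega$ are torsion groups.
\end{proposition}

\begin{proof}
Let $t$ be a central variable. We first show that every matrix
\[u=\sum_{s=1}^7A_sx_{n,s},\qquad A_s\in M_l(k[t]),\quad l\le l_n,\]
is nilpotent. View $u$ as a $d\times d$ matrix over $M_l(R_{n+1}[t])$, in the notation of Subsection~\ref{ss:family}. Only $x_1$ and $x_2$ contribute to its columns $\mu,\ldots,\nu-1$. Hence column $\mu$ of $u^\rho$ is zero outside row $\nu$, and its entry in that row is
\[\sum_w\lambda(w)\,w(A_1,A_2)=\varphi_n(A_1,A_2)=0.\]
Thus $u^\rho\eps_{\mu\mu}=0$. Putting $\tilde u=u(1-\eps_{\mu\mu})$, we get $u^{\rho+j}=u^\rho\tilde u^j$ for all $j$.

By~\eqref{eq:gens}, the matrix $\tilde u$ is triangular for the order $\mu+1,\ldots,d-1,0,\ldots,\mu$ of the indices. Its diagonal is zero apart from the entry $\sum_{s\ge5}A_sx'_s$ in position $(2,2)$, whose square is zero by Lemma~\ref{lem:directed}. So $\tilde u$ is nilpotent, and therefore $u$ is nilpotent.

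Now let $y\in M_N(J_0)$, with entries given by polynomials of degree at most $\ell$ in the generators. For our parameters each application of~\eqref{eq:gens} at most doubles the degree. So $z=y^{D_n}$ is a matrix of size $ND_n$ over $J_n$, whose entries are polynomials in the $x_{n,s}$ of degree at most $\ell2^nD_n$ without constant terms. Take $n\ge\max(N,\ell)$. Then both the size and the degree are at most $\kappa_n$.

We apply Higman's linearization to $1-tz$. A matrix $X-\eps_{ij}fg$ is invertible if and only if
\[\begin{pmatrix}X&-v_if\\-gv_j^{\top}&1\end{pmatrix}\]
is invertible. Use this to split off the letters of all monomials, one at a time. Each entry of $z$ has fewer than $7^{\kappa_n+1}$ monomials. So we end with a matrix $1-u$, where $u$ is of the form considered above and has size at most
\[\kappa_n+\kappa_n^2(\kappa_n-1)7^{\kappa_n+1}\le l_n.\]
Hence $1-tz$ is invertible over $R_n[t]$. Its inverse $\sum t^iz^i$ is then a polynomial, so $z$ and $y$ are nilpotent.

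It follows that $1+y$ has finite order for every $y\in M_N(J_0)$. Every element of $\Lambda_\omega$ has a positive power of this form.
\end{proof}

\begin{proposition}
\label{pr:classes}
For every $\omega$ there are at most countably many $\omega'$ such that $\Lambda_{\omega'}$ is commensurable with $\Lambda_\omega$.
\end{proposition}

\begin{proof}
Let $z$ be a monomial of length at least two in the $x_{n+1,s}$. The proof of Proposition~\ref{pr:isbranch} expresses $\eps_{ij}\otimes z$ as a polynomial in the $x_{n,s}$ that does not depend on the parameter and has no terms of degree less than four. We also have
\[(\eps_{04}\otimes x_{n+1,1}^2)\,x_{n,5}\,(\eps_{30}\otimes x_{n+1,1}^2)=\omega_n\,\eps_{00}\otimes x_{n+1,1}^6,\]
and $x_{n+1,1}^6\ne0$. Tensoring $n$ times with $\eps_{00}$, we obtain a polynomial $f_n$ in the $x_{0,s}$, independent of $\omega$, whose value is zero exactly when $\omega_n=0$.

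The matrix $e_{01}(f_n)$ is a fixed word in the generators $e_{ij}(1)$ and $e_{ij}(x_{0,s})$ of $\Lambda_\omega$. So the relations between these generators determine $\omega$. The commensurability class of a finitely generated group contains countably many isomorphism classes, and each group in it has countably many finite generating tuples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Call $n$ \emph{sufficient} for a countable residually-$p$ group $H$ if there is a parameter $Y$ with $n(Y)\le n$ such that $H$ embeds into every subgroup of finite index of $\Lambda_Y$. By Proposition~\ref{pr:embed}, every $H$ has a sufficient number. Some number $n_0$ is sufficient for all $H$. Otherwise, choose for each $n$ a group $H_n$ for which $n$ is not sufficient. Then no number is sufficient for $\bigoplus_nH_n$, which is a contradiction.

The continuum is not a countable union of smaller sets. So there is $n_1$ such that $n(\omega)\le n_1$ for continuum many sequences $\omega$.

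Put $n=\max(n_0,n_1)$ and $P=U_n$. This pro-$p$ group is hereditarily just-infinite by Proposition~\ref{pr:closure}. For every $Y$ with $n(Y)\le n$, take the 2-generated subgroup of finite index in $\Lambda_Y$ with completion $P$ given by Theorem~\ref{th:completion}. These groups form the family. Residual finiteness and the properties in (2) pass to subgroups of finite index, so they follow from Theorem~\ref{th:branch}. Statement (3) follows from Propositions~\ref{pr:torsion} and~\ref{pr:classes}, and (4) follows from the choice of $n_0$.
\end{proof}

\section{A product of finite simple groups}

To include all residually finite groups we use a branch sequence with semisimple finite quotients. It is a finitely generated analogue, over a finite field, of the just-infinite AF-algebra of~\cite{gmr}.

Let $p=2$ and $d=d_n=2^{n+4}$. Let $\mathcal S_n\subseteq M_d(k)$ be the algebra of matrices that annihilate $v_0+v_1$ and have zero row $0$. It is isomorphic to $M_{d-1}(k)$, and it is spanned by the $\eps_{ij}$ and $\eps_{i0}+\eps_{i1}$ with $i\ge1$ and $j\ge2$. Choose two generators $a,b$ of $\mathcal S_n$, corresponding for instance to a nilpotent Jordan block and its transpose. Let $Y_{n,5},Y_{n,6},Y_{n,7}$ be arbitrary matrices supported on rows and columns $3,\ldots,d-1$. Using Lemma~\ref{lem:rec}, define
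\begin{gather*}
x_1=a\otimes1,\qquad x_2=b\otimes1,\\
x_3=\sum_{s=1}^7\eps_{0,s+1}\otimes x'_s,\qquad
x_4=\sum_{s=1}^7\eps_{s+1,1}\otimes x'_s,\\
x_s=\eps_{22}\otimes x'_s+Y_{n,s}\otimes1\qquad(s=5,6,7).
\end{gather*}
Let $J_n$ be the algebra generated by these seven operators.

\begin{proposition}
\label{pr:semisimple}
We have $J_n^2=J_n=(\mathcal S_n\otimes1)\oplus M_{d_n}(J_{n+1})$. In particular, the $J_n$ form a branch sequence.
\end{proposition}

\begin{proof}
The algebra $\mathcal S_n\otimes1\subseteq J_n$ equals its square and contains $e=\sum_{i\ge2}\eps_{ii}\otimes1$. Since $x_3=x_3e$ and $x_s=ex_s$ for $s\ge4$, we get $J_n^2=J_n$ for all $n$.

We have $x_3(\eps_{s+1,2}\otimes1)=\eps_{02}\otimes x'_s$. Multiplying on the left by $(\eps_{i0}+\eps_{i1})\otimes1$, we obtain $\eps_{i2}\otimes x'_s\in J_n$ for all $i$. Hence $\eps_{i2}\otimes J_{n+1}\subseteq J_n$. Next, $(\eps_{2,s+1}\otimes1)x_4=\eps_{21}\otimes x'_s$. Together with $\eps_{22}\mathcal S_n\otimes x'_s$, this gives $\eps_{2j}\otimes x'_s\in J_n$ for all $j$. Hence $\eps_{2j}\otimes J_{n+1}\subseteq J_n$.

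Taking products, we get $M_d(J_{n+1})=M_d(J_{n+1}^2)\subseteq J_n$. All seven generators lie in the algebra $(\mathcal S_n\otimes1)\oplus M_d(J_{n+1})$, so it equals $J_n$. Condition (B1) follows from Lemma~\ref{lem:rec}, and (B2) and (B3) follow from the equalities just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Fix a power $N\ge8$ of $2$ for which Lemma~\ref{lem:two} holds with $c=8$, and let $\Gamma=E_N(R_0)$. Applying that lemma to $1,x_{0,1},\ldots,x_{0,7}$, we see that $\Gamma$ is 2-generated. By Theorem~\ref{th:branch}, it is residually finite and hereditarily just-infinite, it has property~(T), and
\[\wh\Gamma=\varprojlim E_N\bigl(R_0/M_{D_n}(J_n)\bigr).\]

By Proposition~\ref{pr:semisimple}, the kernel of $R_0/M_{D_{n+1}}(J_{n+1})\to R_0/M_{D_n}(J_n)$ is $M_{D_n}(\mathcal S_n)\cong M_{D_{n+1}-D_n}(k)$. An ideal that has an identity element is a direct factor. Therefore $\wh\Gamma$ is isomorphic to
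\[Q=\SL_N(\F_2)\times\prod_{n\ge0}\SL_{N(D_{n+1}-D_n)}(\F_2)\]
for every choice of the matrices $Y_{n,s}$.

Given a countable residually finite group $H$, choose these matrices by Lemma~\ref{lem:embed}, with $\ell_n=d_n-3$. Lemma~\ref{lem:directed} holds here with the same proof, for $\theta_n(Z)=Z\otimes1$. So $H$ embeds into the commutator subgroup of a group of units contained in $1+J_0$. By Proposition~\ref{pr:known}(3), it embeds into $\Gamma$.
\end{proof}

\end{document}
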